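# Fast and memory-efficient classical simulation of quantum machine learning via chained forward and backward paths

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact gradients dominate the cost of training quantum machine learning models on a state-vector simulator. Existing adjoint methods either store intermediate states and apply each gate twice per sample, or reconstruct those states and apply each gate at least three times. We show that a mini-batch needs neither storage nor reconstruction. By carrying a superposition from each sample to the next, we obtain the exact gradient over $B$ samples from $2B+1$ traversals of the circuit, using two state vectors at any depth. This holds for arbitrary observables and differentiable losses. For a Pauli-word observable, a second algorithm uses $2B+2$ traversals and a single state vector. We also prove that an exact method that treats the gates as black boxes needs $2B$ traversals, even with unlimited memory. For a 20-qubit, 1,000-layer Hardware-Efficient Ansatz, our algorithms need about half the gate applications of forward and backward gate fusion with checkpointing, and one or two state vectors instead of more than one hundred. They need about two thirds of the gate applications and memory traffic of the reversible adjoint method. All comparisons are operation counts, and we report no timings.

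**Keywords:** classical simulation, quantum machine learning, adjoint method, mini-batch gradient, gate fusion

## 1. Introduction

Quantum machine learning (QML) trains a parameterized quantum circuit on many input states [1, 2]. Deep models are studied mostly on classical state-vector simulators, where every gate acts on a vector of exponential length. The feasible model size therefore depends on how many times each gate is applied per sample and on how many state vectors are stored.

The adjoint method trades these two quantities against each other. If all forward states are stored, each gate is applied twice, but memory grows with depth. The reversible adjoint method [3, 4] recovers the forward states by applying inverse gates. It needs only two state vectors [5], but applies each gate three times.

Kawase [6] fuses gates in both paths and recomputes states in registers, reporting about 20 times the throughput of a native PyTorch implementation. With checkpointing, that method stores $O(\sqrt d)$ state vectors for $d$ layers and applies each variational gate four times. The later simulators QARK [7] and ArcQML [8] use the reversible adjoint method. To our knowledge, three applications per gate and sample is the best published count for an exact method whose memory is independent of depth.

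Closely related methods exist for training physical systems. Hermans and Van Vaerenbergh [9] and Hughes et al. [10] obtain gradients of optical networks from intensities, using the polarization identity. The protocol of [10] is exact for a unitary network and uses three propagations per sample. Hamiltonian echo methods [11, 12, 13] perturb the final state and run the system backward, in the spirit of equilibrium propagation [14]. Their two-pass form has a bias of first order in the perturbation. We borrow both the polarization identity and the perturbed echo from these works.

In this paper, we chain the echoes of consecutive samples so that their biases cancel exactly. We call one traversal of the circuit by one vector a *sweep*. For a mini-batch of $B$ samples, we prove the following.

1. The exact gradient can be computed with $2B+1$ sweeps and two state vectors (Theorem 1).
2. For a Pauli-word observable, it can be computed with $2B+2$ sweeps and one state vector (Theorem 2).
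3. Every exact black-box method needs $2B$ sweeps on almost every instance with $4B\le 2^n$, where $n$ is the number of qubits (Theorem 3).

Thus the optimal number of sweeps, up to two per mini-batch, is attained within the state memory of a plain forward simulation. Every sweep moves a single vector, so ordinary gate fusion applies in both directions.

The saving concerns the summed gradient of a mini-batch and does not extend to a single input state. It also has a numerical price. For the first algorithm, our worst-case rounding bound exceeds that of the adjoint method by a factor proportional to the chain length, which the user can choose (Appendix A).

## 2. Preliminaries

In this section, we fix the notation and write the gradient as a sum of symmetric bilinear forms.

### 2.1 State vectors and the mini-batch loss

Let $N=2^n$, and let $\langle u,v\rangle$ be the inner product on $\mathbb C^N$, antilinear in $u$. The circuit is

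$$
U=C_{M+1}U_M\cdots U_1,\qquad U_j=e^{-i\theta_jP_j/2}\,C_j ,
$$

where the $P_j$ are Pauli words and the $C_j$ are products of constant gates. If several gates share a parameter, their derivatives are added at the end.

The mini-batch consists of unit vectors $x_1,\dots,x_B$. We assume that their entries can be read, or generated from classical data, in index order at constant amortized cost. These read-only inputs are not counted as working memory for any method.

Given Hermitian observables $O_1,\dots,O_p$ and differentiable functions $\ell_b$, which contain the labels, the loss is

$$
L=\sum_{b=1}^B \ell_b\bigl(\langle Ux_b,O_1Ux_b\rangle,\dots,\langle Ux_b,O_pUx_b\rangle\bigr).
$$

We assume that $\langle\phi,O_a\phi\rangle$ can be evaluated, and a multiple of $O_a\phi$ added to another vector, without further vector storage. This holds for sums of Pauli words and for any matrix whose rows can be enumerated.

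### 2.2 The adjoint method as a bilinear form

Define

$$
h_b(\phi)=\sum_{a=1}^p(\partial_a\ell_b)\bigl(\langle\phi,O_1\phi\rangle,\dots,\langle\phi,O_p\phi\rangle\bigr)\,O_a\phi,
\qquad m_b=iU^\dagger h_b(Ux_b).
$$

Up to a scalar, $m_b$ is the adjoint state propagated back to the input of the circuit. Let $V_j=U_j\cdots U_1$ and $G_j=V_j^\dagger P_jV_j$, and define $q(u,v)\in\mathbb R^M$ by

$$
q_j(u,v)=\operatorname{Re}\langle u,G_jv\rangle,\qquad q(v)=q(v,v).
$$

Since $G_j$ is Hermitian with norm one, $q$ is symmetric and real-bilinear, and $|q_j(u,v)|\le\|u\|\|v\|$.

We have $\partial U/\partial\theta_j=-\tfrac i2UG_j$. By the chain rule, sample $b$ contributes

$$
2\operatorname{Re}\bigl\langle h_b(Ux_b),-\tfrac i2UG_jx_b\bigr\rangle=\operatorname{Re}\langle m_b,G_jx_b\rangle
$$

to $\partial L/\partial\theta_j$. Hence

$$
\nabla L=\sum_{b=1}^B q(m_b,x_b). \tag{1}
$$

The adjoint method evaluates each term from $V_jm_b$ and $V_jx_b$. It needs both vectors at gate $j$ at the same time, which forces it to store or reconstruct one of them.

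## 3. Methods

In this section, we first describe the sweep, which is our only operation on the circuit. We then give the two algorithms and the lower bound.

### 3.1 Sweeps with readout and gate fusion

A *forward sweep* replaces $v$ by $Uv$ in place. Immediately after gate $j$ the array holds $V_jv$, and the expectation value of $P_j$ in this unnormalized vector is $q_j(v)$. A *backward sweep* replaces $Uv$ by $v$ and passes through the same intermediate vectors. Either sweep therefore yields all of $q(v)$, which we call its *readout*.

The readout at gate $j$ uses only amplitudes that the gate itself combines.

- If $P_j$ is not diagonal, it pairs the indices. A pair $(k,k')$ contributes $2\operatorname{Re}(\omega\,\overline{a_{k'}}a_k)$, where $\omega\in\{\pm1,\pm i\}$ and the $a_k$ are the current amplitudes. This takes $N$ real multiplications in total.
- If $P_j$ is diagonal, the readout is $\sum_k\pm|a_k|^2$ and takes $2N$ real multiplications.

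In a fused kernel [6, 15], each thread loads its amplitudes, applies the constituent gates, accumulates their readouts, and writes the amplitudes back. In either direction, the kernel reads one state vector and writes one state vector.

### 3.2 Chaining samples with two state vectors

For $\varepsilon>0$, a forward sweep followed by a perturbed backward sweep gives

$$
q(x_b+\varepsilon m_b)-q(x_b)=2\varepsilon\,q(m_b,x_b)+\varepsilon^2q(m_b).
$$

The last term is the bias of the two-pass echo. Removing it separately for each sample costs a third sweep.

Instead, we leave the perturbation in the array when the next sample is loaded. Let

$$
r_0=0,\qquad r_b=r_{b-1}+\varepsilon m_b .
$$

Bilinearity gives

$$
q(x_b+r_b)-q(x_b+r_{b-1})=2q(r_b-r_{b-1},x_b)+q(r_b)-q(r_{b-1}). \tag{2}
$$

The unwanted terms now telescope. Summing over $b$ and using Eq. (1),

$$
2\varepsilon\,\nabla L=\sum_{b=1}^B\bigl[q(x_b+r_b)-q(x_b+r_{b-1})\bigr]-q(r_B). \tag{3}
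$$

This identity is exact for every $\varepsilon>0$.

A forward sweep now delivers $U(x_b+r_{b-1})$, from which we must separate $Ux_b$. This needs no additional sweep, because

$$
Ur_{b-1}=i\varepsilon\sum_{c<b}h_c(Ux_c)
$$

is a sum of vectors that were already formed at the output of the circuit. We keep this sum in a second array.

**Algorithm 1.** Set the arrays $\mathsf X,\mathsf R\in\mathbb C^N$ and $g\in\mathbb R^M$ to zero. For $b=1,\dots,B$, perform the following steps.

| Step | Operation | Contents afterwards |
|---|---|---|
| 1 | $\mathsf X\leftarrow\mathsf X+x_b$ | $\mathsf X=x_b+r_{b-1}$ |
| 2 | Sweep $\mathsf X$ forward and subtract the readout from $g$ | $\mathsf X=U(x_b+r_{b-1})$ |
| 3 | $\mathsf X\leftarrow\mathsf X-\mathsf R$ | $\mathsf X=Ux_b$ |
| 4 | Evaluate $\ell_b$ and set $\mathsf R\leftarrow\mathsf R+i\varepsilon h_b(\mathsf X)$ | $\mathsf R=Ur_b$ |
| 5 | $\mathsf X\leftarrow\mathsf X+\mathsf R$ | $\mathsf X=U(x_b+r_b)$ |
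| 6 | Sweep $\mathsf X$ backward and add the readout to $g$ | $\mathsf X=x_b+r_b$ |
| 7 | $\mathsf X\leftarrow\mathsf X-x_b$ | $\mathsf X=r_b$ |

Finally, sweep $\mathsf X$ forward, subtract the readout from $g$, and return $g/(2\varepsilon)$.

**Theorem 1.** *In exact arithmetic, Algorithm 1 computes all sample losses and $\nabla L$ with $2B+1$ sweeps. It stores two state vectors and $O(M+p)$ scalars. Apart from the sweeps and one evaluation of $\ell_b$ and $h_b$ per sample, it uses $O(BN+M)$ operations.*

*Proof.* We claim that $\mathsf X=r_{b-1}$ and $\mathsf R=Ur_{b-1}$ at the start of iteration $b$. This holds for $b=1$. If it holds for $b$, the last column of the table follows line by line, with $Um_b=ih_b(Ux_b)$ used in step 4. Steps 4 and 7 then give the claim for $b+1$.

The readouts in steps 2 and 6 are $q(x_b+r_{b-1})$ and $q(x_b+r_b)$, and the final readout is $q(r_B)$. Hence $g=2\varepsilon\nabla L$ by Eq. (3). The resource counts can be read from the steps. ∎

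The array $\mathsf R$ is never accessed during a sweep, so it may reside in slower memory. A mini-batch can also be split into several chains, each of which adds one sweep. The chains can run in parallel, or one after another in the same two arrays.

### 3.3 Chaining samples with one state vector

We next remove $\mathsf R$. Suppose that there is one observable $O$, which is a Pauli word or a diagonal matrix with entries $\pm1$. Then $O^2=I$, and $e^{i\tau O}$ can be applied in place. Put

$$
A=U^\dagger OU,\qquad E_b=\langle x_b,Ax_b\rangle,\qquad T_\tau=e^{i\tau A}=\cos\tau\,I+i\sin\tau\,A .
$$

Equation (1) becomes

$$
\nabla L=\sum_{b=1}^B\ell_b'(E_b)\,q(iAx_b,x_b). \tag{4}
$$

An *echo with angle $\tau$* consists of a forward sweep, the operation $e^{i\tau O}$, and a backward sweep. It replaces $v$ by $T_\tau v$, and the difference of its two readouts is

$$
\Delta_\tau(v)=q(T_\tau v)-q(v).
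$$

Without $\mathsf R$, the observable acts on the carried vector as well as on the new sample, which creates cross terms. The following identity cancels them.

**Lemma 1.** *Let $r,x\in\mathbb C^N$ and $\beta,\tau\in\mathbb R$. Put $\beta'=\beta-\tau$, assume $\sin\beta'\ne0$, and define*

$$
\rho=\frac{\sin\beta}{\sin\beta'},\qquad \sigma=\frac{\sin\tau}{\sin\beta'},\qquad r'=T_\tau(r+x)-\rho x .
$$

*Then*

$$
T_{\beta'}r'=T_\beta r-\sigma x, \tag{5}
$$

$$
\Delta_\tau(r+x)+\Delta_{\beta'}(r')-\Delta_\beta(r)=2\rho\sin\tau\;q(iAx,x). \tag{6}
$$

*Proof.* Comparing real and imaginary parts gives $\rho=e^{\pm i\tau}+\sigma e^{\mp i\beta'}$. The eigenvalues of $A$ are $\pm1$, so $\rho I=T_\tau+\sigma T_{-\beta'}$. Therefore

$$
r'=T_\tau r-\sigma T_{-\beta'}x, \tag{7}
$$

and applying $T_{\beta'}$ proves Eq. (5).

For Eq. (6), fix a component $j$. Write $v^\pm=\tfrac12(I\pm A)v$ and

$$
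[u,v]=\langle u^-,G_jv^+\rangle,\qquad k_\tau=e^{2i\tau}-1=2ie^{i\tau}\sin\tau .
$$

Substituting $T_\tau v=e^{i\tau}v^++e^{-i\tau}v^-$ and $Ax=x^+-x^-$, we obtain

$$
\Delta_\tau(v)_j=2\operatorname{Re}\bigl(k_\tau[v,v]\bigr),\qquad q_j(iAx,x)=2\operatorname{Re}\bigl(i[x,x]\bigr).
$$

By Eq. (7),

$$
[r',r']=e^{2i\tau}[r,r]-\sigma e^{i(\tau-\beta')}\bigl([r,x]+[x,r]\bigr)+\sigma^2e^{-2i\beta'}[x,x].
$$

The $j$-th component of the left side of Eq. (6) is twice the real part of

$$
k_\tau[r+x,r+x]+k_{\beta'}[r',r']-k_\beta[r,r].
$$

Using $\sigma k_{\beta'}=2ie^{i\beta'}\sin\tau$, the coefficients in this expression are

$$
\begin{aligned}
[r,r]:&\quad k_\tau+k_{\beta'}e^{2i\tau}-k_\beta=0,\\
[r,x]\text{ and }[x,r]:&\quad k_\tau-\sigma k_{\beta'}e^{i(\tau-\beta')}=0,\\
[x,x]:&\quad k_\tau+\sigma^2k_{\beta'}e^{-2i\beta'}=2i\sin\tau\,(e^{i\tau}+\sigma e^{-i\beta'})=2i\rho\sin\tau .
\end{aligned}
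$$

This proves Eq. (6). ∎

We apply the lemma once per sample, choosing $\tau$ so that $\rho\sin\tau$ is proportional to $\ell_b'(E_b)$. Let $W>0$ be a known bound on $|\ell_b'|$ over $[-1,1]$, and put $\varepsilon=1/(3BW)$.

**Algorithm 2.** Set $\mathsf X=0$, $g=0$ and $\beta_0=\pi/2$. For $b=1,\dots,B$, perform the following steps.

1. **Computing an offset.** In one scan over the indices, compute the scalar
$$
\eta_b=\frac{1}{\sin\beta_{b-1}}\operatorname{Re}\Bigl\langle \mathsf X+2x_b,\; i\Bigl(\cos\beta_{b-1}\,\mathsf X+\sum_{c<b}\sigma_cx_c\Bigr)\Bigr\rangle .
$$
2. **Forward path.** Add $x_b$ to $\mathsf X$, sweep forward, and subtract the readout from $g$.
3. **Choosing the angle.** Compute $E_b=\langle\mathsf X,O\mathsf X\rangle-\eta_b$ and $t_b=\varepsilon\ell_b'(E_b)$, and set
$$
\tau_b=\arctan\frac{t_b}{1+t_b\cot\beta_{b-1}},\quad
\beta_b=\beta_{b-1}-\tau_b,\quad
\rho_b=\frac{\sin\beta_{b-1}}{\sin\beta_b},\quad
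\sigma_b=\frac{\sin\tau_b}{\sin\beta_b}.
$$
4. **Backward path.** Apply $e^{i\tau_bO}$ to $\mathsf X$, sweep backward, and add the readout to $g$. Then subtract $\rho_bx_b$ from $\mathsf X$.

Finally, perform an echo with angle $\beta_B$, add its readout difference to $g$, and return $g/(2\varepsilon)$.

**Theorem 2.** *In exact arithmetic, Algorithm 2 computes all $E_b$ and $\nabla L$ with $2B+2$ sweeps. It stores one state vector and $O(M+B)$ scalars. Apart from the sweeps and $O(B)$ evaluations of scalar functions, it uses $O(B^2N+M)$ operations.*

*Proof.* Let $r_b$ be the contents of $\mathsf X$ after iteration $b$, with $r_0=0$. We show by induction that

$$
\Bigl|\beta_b-\frac\pi2\Bigr|\le\frac b{2B},\qquad T_{\beta_b}r_b=-\sum_{c\le b}\sigma_cx_c . \tag{8}
$$

Both statements hold for $b=0$. Assume them for $b-1$. Then $\sin\beta_{b-1}>0$, and expanding $T_{\beta_{b-1}}$ in the second statement gives

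$$
Ar_{b-1}=\frac{i}{\sin\beta_{b-1}}\Bigl(\cos\beta_{b-1}\,r_{b-1}+\sum_{c<b}\sigma_cx_c\Bigr).
$$

Hence $\eta_b=\operatorname{Re}\langle r_{b-1}+2x_b,Ar_{b-1}\rangle$. After the forward sweep,

$$
\langle\mathsf X,O\mathsf X\rangle=\langle r_{b-1}+x_b,A(r_{b-1}+x_b)\rangle=\langle x_b,Ax_b\rangle+\eta_b ,
$$

so step 3 finds the correct $E_b$.

Since $|t_b|\le1/(3B)$ and $|\cot\beta_{b-1}|\le\tan\frac12<1$, we have

$$
|\tau_b|\le\frac1{3B-1}\le\frac1{2B}.
$$

This proves the first statement in Eq. (8) and shows that all denominators are positive. Step 4 produces $r_b=T_{\tau_b}(r_{b-1}+x_b)-\rho_bx_b$, so Eq. (5) proves the second statement.

The definition of $\tau_b$ implies $\sin\beta_{b-1}\sin\tau_b=t_b\sin(\beta_{b-1}-\tau_b)$, that is, $\rho_b\sin\tau_b=t_b$. Summing Eq. (6) over $b$ and using Eq. (4),

$$
g=\sum_{b=1}^B\Delta_{\tau_b}(r_{b-1}+x_b)+\Delta_{\beta_B}(r_B)
=2\sum_{b=1}^Bt_b\,q(iAx_b,x_b)=2\varepsilon\nabla L .
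$$

There are $B+1$ echoes. Step 1 forms each entry of its two vectors when needed, so it uses $O(bN)$ operations and no vector storage. Every other operation outside the sweeps costs $O(N)$, except for initializing and rescaling $g$. ∎

For a linear loss, $t_b$ is known in advance and the gradient does not require step 1. In general, step 1 is of lower order than the sweeps when $B\ll M$.

If the samples use $s$ different observables of the above type, we form one chain per observable and use $2B+2s$ sweeps. This covers multiclass losses that depend on the probability of reading the correct label, provided that their derivatives are bounded.

### 3.4 Theoretical analysis of the number of sweeps

We now show that a single partial derivative can already require $2B$ sweeps. Let $P$ and $O$ be Pauli words other than the identity, and consider

$$
U(\theta)=Ve^{-i\theta P/2},\qquad V=V^{(D)}\cdots V^{(1)},\qquad
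L(\theta)=\sum_{b=1}^B\langle U(\theta)x_b,OU(\theta)x_b\rangle .
$$

The blocks $V^{(k)}$ stand for the later gates, with their parameters fixed at the current values. We ask for $L'(0)$. Earlier gates and a nonzero value of $\theta$ can be absorbed into the inputs.

We use the matrix-vector query model [16]. An *exact black-box method* knows $P$, $O$ and the inputs, and has unlimited memory and arithmetic. It accesses a block only by applying the block or its inverse to adaptively chosen vectors. It must return $L'(0)$ for every choice of unitary blocks. The model allows partial sweeps, arbitrary superpositions of samples, and any checkpoint schedule.

**Theorem 3.** *Let $A=V^\dagger OV$, and suppose that the $4B$ vectors*

$$
x_b,\quad Px_b,\quad Ax_b,\quad APx_b\qquad(1\le b\le B)
$$

*are linearly independent. On this instance, every exact black-box method applies each block or its inverse at least $2B$ times. If $4B\le N$, the hypothesis holds for almost all $V$ and $x_1,\dots,x_B$.*

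*Proof.* Differentiation gives

$$
L'(0)=\operatorname{tr}(A\Gamma),\qquad \Gamma=\frac i2\sum_{b=1}^B\bigl(x_bx_b^\dagger P-Px_bx_b^\dagger\bigr).
$$

By the hypothesis, the Hermitian matrix $\Gamma$ has range $F=\operatorname{span}\{x_b,Px_b:1\le b\le B\}$ of dimension $2B$. Moreover, $F\cap AF=\{0\}$ and $N\ge4B$.

Suppose that block $k$ is used fewer than $2B$ times. Each use, in either direction, reveals one pair $(z,V^{(k)}z)$. Put $Y=V^{(k-1)}\cdots V^{(1)}$, and let $S$ be the span of the vectors $Y^\dagger z$. Then $\dim S<2B$.

For a unitary $Q$ on $S^\perp$, replace $V^{(k)}$ by $V^{(k)}Y(I_S\oplus Q)Y^\dagger$. This changes no answer that the method receives, and it changes $V$ to $V(I_S\oplus Q)$. The new derivative must therefore be independent of $Q$. In block form with respect to $S\oplus S^\perp$, it equals

$$
\operatorname{tr}(A_{11}\Gamma_{11})+2\operatorname{Re}\operatorname{tr}(A_{12}Q\Gamma_{21})+\operatorname{tr}(A_{22}Q\Gamma_{22}Q^\dagger). \tag{9}
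$$

Multiplying $Q$ by a phase affects only the middle term, so $\operatorname{tr}(A_{12}Q\Gamma_{21})=0$ for every unitary $Q$. Unitaries span all matrices, which gives $\Gamma_{21}A_{12}=0$, or equivalently

$$
A_{21}\Gamma_{12}=0. \tag{10}
$$

The last term of Eq. (9) is then constant as well. Choose $Q$ to align eigenbases of $A_{22}$ and $\Gamma_{22}$, each sorted by eigenvalue, and then exchange the first and last eigenvectors. The trace changes by the product of the two spectral widths. Thus one of the two matrices is a multiple of the identity.

Both eigenspaces of $A$ have dimension $N/2$, while $\dim S^\perp>N-2B\ge N/2$. Hence $S^\perp$ contains eigenvectors for both $+1$ and $-1$, and $A_{22}$ is not a multiple of the identity. So $\Gamma_{22}$ is one. Its rank is at most $2B<\dim S^\perp$, and therefore $\Gamma_{22}=0$.

Let $J=\Gamma S^\perp$. Since $\Gamma_{22}=0$, we have $J\subseteq F\cap S$, and Eq. (10) gives $AJ\subseteq S$. If $\Pi$ is the orthogonal projector onto $S^\perp$, then

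$$
\dim J=\operatorname{rank}(\Gamma\Pi)=\operatorname{rank}(\Pi\Gamma)=2B-\dim(F\cap S).
$$

The subspaces $F\cap S$ and $AJ$ of $S$ intersect trivially, because $F\cap AF=\{0\}$. Consequently,

$$
\dim S\ge\dim(F\cap S)+\dim J=2B,
$$

which is a contradiction.

For the last claim, choose a basis in which $P$ flips the first bit, and choose $V$ so that $A$ flips the second bit. This is possible because each of these operators has eigenvalues $\pm1$ with multiplicity $N/2$. Any $B\le N/4$ distinct basis states whose first two bits vanish then satisfy the hypothesis. The Gram determinant of the $4B$ vectors is thus a nonzero real-analytic function on the connected manifold of instances, so its zero set has measure zero. ∎

Algorithms 1 and 2 are therefore optimal in this model up to one and two sweeps per mini-batch, respectively. The theorem does not restrict approximate gradients, or methods that exploit the entries of the gates to make a sweep cheaper.

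## 4. Cost comparison

In this section, we compare operation counts derived from the descriptions of the methods. None of the counts is a measurement.

### 4.1 Gate applications and memory traffic

Table 1 charges every method for the same primitives.

- A Pauli rotation costs $4N$ real multiplications.
- The two-vector contraction of the adjoint method costs $2N$ real multiplications.
- A readout for a nondiagonal generator costs $N$ real multiplications.
- A *transfer* is one read or one write of a full state vector.

A fused forward kernel makes two transfers. The backward kernel of [6] reads a stored state and reads and writes the adjoint state, making three transfers. It applies each gate to both vectors. Checkpointing repeats the forward kernel once. The reversible backward kernel updates two vectors and makes four transfers.

**Table 1.** Cost per sample. The last column refers to the 20-qubit, 1,000-layer model of [6], with one sample or chain processed at a time.

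| Method | Applications per variational gate | Multiplications per $R_x$ or $R_y$, divided by $N$ | Transfers per fused variational kernel | Stored state vectors |
|---|---|---|---|---|
| Storing every state | 2 | 10 | at least 5 | 60,000 |
| Gate fusion [6] | 3 | 14 | 5 | 7,000 |
| Gate fusion with checkpointing [6] | 4 | 18 | 7 | at least 167 |
| Reversible adjoint [3, 4, 5, 7] | 3 | 14 | 6 | 2 |
| **Algorithm 1** | $2+1/B$ | $10+5/B$ | $4+2/B$ | **2** |
| **Algorithm 2** | $2+2/B$ | $10+10/B$ | $4+4/B$ | **1** |

For $R_z$, our two multiplication counts become $12+6/B$ and $12+12/B$, and the other rows are unchanged. Algorithm 1 uses fewer sweeps than the reversible adjoint method for every $B\ge2$, and Algorithm 2 does so for every $B\ge3$. For $B\ge5$, both make fewer transfers per kernel than even the method that stores every state.

### 4.2 A Hardware-Efficient Ansatz with 1,000 layers

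The deepest benchmark in [6] is a 20-qubit Hardware-Efficient Ansatz [17] with 1,000 layers and 60,000 parameters. Its loss is a sum of expectation values of $(IXYZ)^{\otimes5}$, so both of our algorithms apply.

**Gate applications.** At the mini-batch size $B=60$ used there, checkpointed fusion applies each variational gate 240 times, and the reversible adjoint method applies it 180 times. Algorithms 1 and 2 apply it 121 and 122 times. The black-box lower bound is 120.

**Memory traffic.** Each layer has seven fused variational kernels and one fused CZ kernel. Per layer and sample, checkpointed fusion makes $7\cdot7+6=55$ transfers, and the reversible adjoint method makes 48. With the same fusion groups, both of our algorithms make fewer than 33.

**Memory usage.** With $k$ layers per checkpoint block, the memory model of [6] gives $7k+1000/k>167$ state vectors per sample. In its reduced-precision mode, it gives $3.5k+1000/k>118$. A chain needs two state vectors or one, which is 16 MiB or 8 MiB in single precision, together with the scalars stated in Theorems 1 and 2.

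## 5. Conclusion

We have shown that the exact mini-batch gradient of a parameterized quantum circuit can be computed without storing or reconstructing intermediate states. Chaining the samples gives $2B+1$ sweeps with two state vectors for general observables, and $2B+2$ sweeps with one state vector for a Pauli word. Since $2B$ sweeps are necessary in the black-box model, additional memory can save at most one or two sweeps per mini-batch.

Both algorithms need only single-vector kernels that apply gates and accumulate expectation values, so they can be combined with existing fusion and tiling techniques. The resulting gain in running time depends on the kernels and the hardware, and remains to be measured. It also remains open whether one state vector and $2B+O(1)$ sweeps suffice for a general sum of Pauli words.

## Appendix A. Analysis of rounding errors

Here we bound the error of Algorithm 1. We do not claim a corresponding bound for Algorithm 2.

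Let $\Lambda>0$ bound both the norm and the Lipschitz constant of every $h_b$ on the ball $\|\phi\|\le2$, and choose $\varepsilon=1/(B\Lambda)$. We assume the following as long as both arrays have norm at most 3.

- Each of steps 1–7 adds an error of Euclidean norm at most $\delta$ to the array that it updates.
- Each readout, including its addition to $g$, has error at most $\delta$ per component.

We take the final rescaling to be exact, as it is when $\varepsilon$ is a power of two.

**Proposition 1.** *If $14B\delta\le1$, every component of the computed gradient has error at most $21B^2\Lambda\delta$.*

*Proof.* Let $\hat r_b$ and $\hat R_b$ be the computed contents of $\mathsf X$ and $\mathsf R$ after iteration $b$. Let $\hat\phi_b$ be the contents of $\mathsf X$ after step 3.

Whatever step 4 adds to $\mathsf R$ is also added to $\mathsf X$ in step 5. The difference $U\hat r_b-\hat R_b$ therefore changes only through the errors of the other six steps. Induction on $b$ gives

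$$
\begin{aligned}
\|U\hat r_b-\hat R_b\|&\le6b\delta,\\
\|\hat\phi_b-Ux_b\|&\le(6b-3)\delta,\\
\|\hat r_b-\hat r_{b-1}-i\varepsilon U^\dagger h_b(\hat\phi_b)\|&\le7\delta .
\end{aligned} \tag{11}
$$

Within the same induction, $\|\hat\phi_b\|\le2$, and so $\|\varepsilon h_b(\hat\phi_b)\|\le1/B$. It follows that $\hat r_b$ and $\hat R_b$ have norm at most $b/B+7b\delta\le3/2$, and all intermediate contents have norm at most $5/2$. The error assumptions thus apply throughout.

On the ball of radius 3, each $q_j$ is 6-Lipschitz. Hence the readout in step 2 is within $7\delta$ of $q_j(x_b+\hat r_{b-1})$, and the readout in step 6 is within $13\delta$ of $q_j(x_b+\hat r_b)$. The final readout is within $\delta$ of $q_j(\hat r_B)$.

Equation (2) holds for any sequence of vectors. Applying it to the $\hat r_b$ gives

$$
\Bigl|g_j-2\sum_{b=1}^Bq_j(\hat r_b-\hat r_{b-1},x_b)\Bigr|\le(20B+1)\delta .
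$$

By Eq. (11) and the Lipschitz bound,

$$
\|\hat r_b-\hat r_{b-1}-\varepsilon m_b\|\le7\delta+\varepsilon\Lambda(6b-3)\delta .
$$

Since $\sum_{b=1}^B(6b-3)=3B^2$, we conclude that

$$
\Bigl|\frac{g_j}{2\varepsilon}-\frac{\partial L}{\partial\theta_j}\Bigr|
\le\frac{(34B+1)\delta}{2\varepsilon}+3B^2\Lambda\delta\le21B^2\Lambda\delta .\qquad\blacksquare
$$

With chains of length $K$, the error of the batch-averaged gradient is therefore at most $21K\Lambda\delta$, at a cost of $2+1/K$ sweeps per sample. The corresponding bound for the adjoint method is $O(\Lambda\delta)$. Short chains already give most of the saving: $K=8$ needs $2.125$ sweeps per sample.

## Appendix B. Data re-uploading and hybrid models

Suppose that $D$ parameterized circuits, shared by all samples, alternate with differentiable maps that may depend on the sample. Examples of such maps are data re-uploading gates [18] and classical network layers.

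For one of these circuits, let $x_b$ be its input, and let $\phi$ be its output. Define $h_b$ by $d\ell_b=2\operatorname{Re}\langle h_b,d\phi\rangle$. The derivation of Eqs. (1)–(3) uses no other property of $h_b$ and does not require $x_b$ to be normalized. We give each circuit its own $\mathsf X$, $\mathsf R$ and $g$, and process the samples in turn.

1. **Forward path.** Save $x_b$, add it to $\mathsf X$, and save the result $v=x_b+r_{b-1}$. Perform step 2 of Algorithm 1, and pass $\mathsf X-\mathsf R=Ux_b$ to the next map.
2. **Backward path.** On receiving $h_b$, add $i\varepsilon h_b$ to both $\mathsf X$ and $\mathsf R$, and perform step 6. Now $\mathsf X-v=i\varepsilon U^\dagger h_b$. Pass $(\mathsf X-v)/(i\varepsilon)=U^\dagger h_b$ to the preceding map, and perform step 7.

The vectors passed on are exactly those of ordinary backpropagation, and the invariant in the proof of Theorem 1 is preserved. After its final sweep, each circuit therefore returns its exact gradient.

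Each circuit uses $2B+1$ sweeps and four state vectors, whatever its depth, in addition to the storage required by the intervening maps. The extension is thus useful when the trainable circuits are deep and the number of data uploads is small.

## References

[1] E. Farhi and H. Neven, Classification with quantum neural networks on near term processors, arXiv:1802.06002 (2018).

[2] K. Mitarai, M. Negoro, M. Kitagawa and K. Fujii, Quantum circuit learning, Phys. Rev. A 98, 032309 (2018).

[3] X.-Z. Luo, J.-G. Liu, P. Zhang and L. Wang, Yao.jl: Extensible, efficient framework for quantum algorithm design, Quantum 4, 341 (2020).

[4] T. Jones and J. Gacon, Efficient calculation of gradients in classical simulations of variational quantum algorithms, arXiv:2009.02823 (2020).

[5] W.-Y. Liao et al., JuliVQC: an efficient variational quantum circuit simulator for near-term quantum algorithms, arXiv:2406.19212 (2024).

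[6] Y. Kawase, Fast and memory-efficient classical simulation of quantum machine learning via forward and backward gate fusion, arXiv:2603.02804 (2026).

[7] R. Zhang et al., Making repeated variational circuit optimization efficient on GPUs, arXiv:2611.28571 (2026).

[8] ArcQML: A Rust-native quantum machine learning framework, arXiv:2612.22530 (2026).

[9] M. Hermans and T. Van Vaerenbergh, Towards trainable media: Using waves for neural network-style training, arXiv:1510.03776 (2015).

[10] T. W. Hughes, M. Minkov, Y. Shi and S. Fan, Training of photonic neural networks through in situ backpropagation, arXiv:1805.09943 (2018).

[11] V. López-Pastor and F. Marquardt, Self-learning machines based on Hamiltonian echo backpropagation, Phys. Rev. X 13, 031020 (2023).

[12] G. Pourcel and M. Ernoult, Learning long range dependencies through time reversal symmetry breaking, arXiv:2506.05259 (2025).

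[13] A. S. Dauphin and G. Pourcel, Echo learning enables biologically plausible temporal credit assignment, arXiv:2612.01652 (2026).

[14] B. Scellier and Y. Bengio, Equilibrium propagation: Bridging the gap between energy-based models and backpropagation, Front. Comput. Neurosci. 11, 24 (2017).

[15] T. Häner and D. S. Steiger, 0.5 petabyte simulation of a 45-qubit quantum circuit, Proc. SC17 (2017).

[16] X. Sun, D. P. Woodruff, G. Yang and J. Zhang, Querying a matrix through matrix-vector products, Proc. ICALP (2019).

[17] A. Kandala et al., Hardware-efficient variational quantum eigensolver for small molecules and quantum magnets, Nature 549, 242 (2017).

[18] A. Pérez-Salinas, A. Cervera-Lierta, E. Gil-Fuster and J. I. Latorre, Data re-uploading for a universal quantum classifier, Quantum 4, 226 (2020).
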